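# The Finite-Variable Property for Monotone Classes of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of structures has the finite-variable property if a fixed number of variables suffices to express all of its first-order properties. Immerman and Kozen asked which classes have it.

We answer this question for classes of graphs closed under subgraphs. Here counting quantifiers have to be allowed, and we prove that with them the property holds exactly when the class has bounded Weisfeiler–Leman dimension. In particular, it holds for every proper minor-closed class. Every first-order sentence can be rewritten with 15 variables over planar graphs, and with $12g+15$ variables over graphs of Euler genus at most $g$. The rewritten sentences are finite and computable, and they are also correct on infinite graphs.

## 1. Introduction

A first-order formula may quantify the same variable many times. On some structures this makes a fixed stock of variables as good as an unlimited one: over coloured linear orders, three are enough. Immerman and Kozen [12] developed a method, based on pebble games, for proving this *finite-variable property*, and applied it to linear orders and to trees of bounded degree. They also asked for a characterization of the structures that have the property.

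For graphs that carry no order, some counting must be allowed, since $k$ variables cannot distinguish the edgeless graphs on $k$ and $k+1$ vertices. The standard choice is the logic $\mathsf C^k$, which has $k$ variables and the quantifiers "there are at least $n$". Its formulas are still first-order properties. So we ask:

*On which classes of graphs can all first-order sentences be rewritten in one logic $\mathsf C^k$?*

There is an obvious necessary condition. Each finite graph is described up to isomorphism by a first-order sentence, so $\mathsf C^k$ must distinguish all non-isomorphic finite members of the class. In other words, the class must have bounded *Weisfeiler–Leman dimension*.

This condition only turns a first-order sentence into an infinite disjunction of $\mathsf C^k$ sentences, and in general one can do no better. For example, $\mathsf C^3$ distinguishes all disjoint unions of cliques. Yet no $\mathsf C^k$ sentence says that there are more than $k$ cliques, because it cannot tell $k$ sufficiently large cliques from $k+1$.

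We show that for classes closed under subgraphs the necessary condition is also sufficient. Together with known bounds on the dimension, this gives the following.

1. A minor-closed class has the finite-variable property if and only if it is not the class of all graphs.
2. Fifteen variables suffice for planar graphs, and $12g+15$ for graphs of Euler genus at most $g$.
3. On each proper minor-closed class, the Weisfeiler–Leman algorithm of one fixed dimension decides every first-order property in a number of rounds that is independent of the graph.

The proof is a composition argument in saturated models. We delete the vertices that lie in finite definable sets, match the deleted parts of the two models, and continue separately in each remaining component. The boundary of a component may be infinite, so we cannot put pebbles on all of it. The main step shows that every finite part of a boundary is definable from boundedly many of its own vertices. A second step shows that each component has infinitely many look-alikes, so that components never have to be counted.

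### Related Work

The finite-variable property is known for ordered trees [15], for the real line with order and $+1$ [1], and for linear orders with monotone relations [5]. It fails for finite ordered graphs [18]. To our knowledge it was not known for planar graphs, with any number of variables.

Grohe [7] proved that every class with an excluded minor has bounded Weisfeiler–Leman dimension, and explicit bounds appear in [6, 8, 14]. Those results define each graph by a sentence of its own, whose depth grows with the graph; for planar graphs, logarithmic depth suffices [9]. We use them as black boxes.

Several ideas below are borrowed. Splitting a game into independent subgames, each needing few pebbles, is the method of [12]. Ivanov [13] studied sparse infinite graphs through the components left by an algebraically closed set. We need a closure defined with boundedly many variables, and have to prove its properties directly. Lemma 3.10 is a version of Neumann's separation lemma [17] for this closure. Lemma 3.7 uses the construction of Cai, Fürer and Immerman [3]. The set $S$ in the proof of Lemma 3.9 is a pseudo-cube in the sense of [2, 4].

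### Organization

Section 2 fixes notation. Section 3 states and proves the characterization, and Section 4 applies it to minor-closed classes.

## 2. Notations

### 2.1 Coloured graphs

Graphs are simple and undirected. A class $\mathcal G$ of finite graphs is *monotone* if it is closed under isomorphism and subgraphs.

A *coloured graph* is a finite or infinite graph together with finitely many unary relations and finitely many binary relations contained in the edge relation. The two directions of an edge may thus have different colours. A *$\mathcal G$-graph* is a coloured graph all of whose finite subgraphs, with colours forgotten, belong to $\mathcal G$. In each signature, the $\mathcal G$-graphs are the models of a first-order theory.

A walk *avoids* a set if none of its vertices lies in the set. For a set $C$ of vertices, $\partial C$ is the set of vertices outside $C$ that have a neighbour in $C$. A subdivision is *balanced* if all edges are replaced by paths of the same length.

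The logic $\mathsf C^k$ consists of the finite formulas in $k$ variables built with Boolean connectives and the quantifiers $\exists^{\ge n}$.

**Definition 2.1.** Let $\mathcal G$ be a monotone class.

- $\mathcal G$ has the *$\kappa$-variable property* if, in each signature, every first-order sentence is equivalent over all $\mathcal G$-graphs to a $\mathsf C^\kappa$ sentence.
- $\mathsf C^k$ *identifies* $\mathcal G$ if, in each signature, any two finite $\mathcal G$-graphs that agree on all $\mathsf C^k$ sentences are isomorphic. If this holds for some $k$, then $\mathcal G$ has *bounded Weisfeiler–Leman dimension*.

By [3], the second condition says that the $(k-1)$-dimensional Weisfeiler–Leman algorithm decides isomorphism between coloured members of $\mathcal G$.

### 2.2 Games and gadgets

In a round of the *bijective $k$-pebble game*, Player I lifts a pair of pebbles, Player II names a bijection between the two structures, and Player I places the pair on an element and its image. Two finite structures agree on $\mathsf C^k$ if and only if Player II can forever keep the pebbled map a partial isomorphism [11].

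A *pattern* is a finite tree with numbered leaves and at least one inner (non-leaf) vertex. Let $s\ge2$. Let $\mathfrak A$ be a finite coloured graph expanded by further relations $R$, each consisting of tuples of distinct vertices and having arity between $2$ and $s$. For each $R$, fix a pattern $T_R$ whose number of leaves is the arity of $R$.

The coloured graph $G(\mathfrak A)$ is obtained by adding, for each tuple in each $R$, a fresh copy of $T_R$ whose leaves are the entries of the tuple. New vertices receive a new colour. Each new directed edge receives a colour recording $R$ and the directed edge of $T_R$ that it copies.

**Lemma 2.2.** *Suppose that $\mathsf C^k$ identifies $\mathcal G$, that $G(\mathfrak A)$ and $G(\mathfrak B)$ are $\mathcal G$-graphs, and that $\mathfrak A$ and $\mathfrak B$ agree on $\mathsf C^{sk}$. Then $\mathfrak A\cong\mathfrak B$.*

*Proof.* A vertex of $G(\mathfrak A)$ is coded by a label and a tuple of at most $s$ elements of $\mathfrak A$. Which codes occur, and which relations hold between them, depends only on the labels and the atomic types of the tuples. Player II can therefore answer a round of the $k$-pebble game on the two graphs by playing at most $s$ rounds of the $sk$-pebble game on $\mathfrak A$ and $\mathfrak B$. Hence $G(\mathfrak A)\cong G(\mathfrak B)$. The new colours determine the original structures. ∎

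## 3. The Finite-Variable Property

**Theorem 3.1.** *For a monotone class $\mathcal G$, the following are equivalent.*

1. *$\mathcal G$ has the $\kappa$-variable property for some $\kappa$.*
2. *For some $\kappa$, every first-order sentence is equivalent over finite $\mathcal G$-graphs to a $\mathsf C^\kappa$ sentence.*
3. *$\mathcal G$ has bounded Weisfeiler–Leman dimension.*

*Moreover, if $\mathsf C^k$ identifies $\mathcal G$, then $\kappa$ can be computed from $k$ alone.*

The implication from (1) to (2) is trivial. To get (3) from (2), rewrite the sentence that describes a given finite graph. The rest of this section proves that (3) implies (1).

Let $\mathsf C^k$ identify $\mathcal G$, where $k\ge3$. In Lemma 3.9 we choose an integer $b\ge2$ that depends only on $k$; the lemmas before it hold for every $b\geq 2$. Put
$$s=b+1,\qquad \kappa=(k+1)s\ \ge\ 4b+4 .$$

By compactness, it suffices to prove that any two $\mathcal G$-graphs $M$ and $N$ that agree on $\mathsf C^\kappa$ sentences are elementarily equivalent. Passing to elementary extensions, we assume that both are $\aleph_1$-saturated. That is, every finitely satisfiable countable set of formulas with parameters has a solution.

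Statements made for $M$ apply equally to $N$. Outside the proof of Lemma 3.12, the tuples to which we apply the next lemma have length at most $4b+4$, including any vertices being added.

### 3.1 Closure

For tuples $\bar a,\bar a'$ of the same length at most $\kappa$, each in $M$ or in $N$, write $\bar a\equiv\bar a'$ if they satisfy the same $\mathsf C^\kappa$ formulas. For $|\bar a|<\kappa$, the *class of $v$ over $\bar a$* is the set of vertices $v'$ with $\bar av'\equiv\bar av$. Let $\mathrm{cl}(\bar a)$ be the union of the finite classes over $\bar a$, and $\mathrm{dcl}(\bar a)$ the union of the one-element classes.

**Lemma 3.2.** *Let $\bar a\equiv\bar a'$.*

(a) *If $|\bar a\bar c|\le\kappa$, there is $\bar c'$ with $\bar a\bar c\equiv\bar a'\bar c'$.*

(b) *If $\bar av\equiv\bar a'v'$, then the classes of $v$ over $\bar a$ and of $v'$ over $\bar a'$ have the same finite size or are both uncountable. A finite class is defined by a single formula over $\bar a$, so $\mathrm{cl}(\bar a)$ is countable.*

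(c) *If $\bar c$ lies in $\mathrm{cl}(\bar a)$ and $|\bar a\bar c|<\kappa$, then $\mathrm{cl}(\bar c)\subseteq\mathrm{cl}(\bar a\bar c)=\mathrm{cl}(\bar a)$. The same holds for $\mathrm{dcl}$.*

(d) *Let $|\bar a|+2\le\kappa$, let $\varphi$ be a graph homomorphism defined on a finite tree, and let $\bar a\varphi(t_0)\equiv\bar a'v'$. Then there is a homomorphism $\varphi'$ with $\varphi'(t_0)=v'$ and $\bar a\varphi(t)\equiv\bar a'\varphi'(t)$ for all $t$.*

*Proof.* For (a), add one vertex at a time. Each formula true of $\bar ac$ has a solution over $\bar a'$, and saturation gives a common solution.

For (b), saturation shows that an infinite class is uncountable and that a finite class is defined by one $\mathsf C^\kappa$ formula. That this formula has exactly $n$ solutions is expressible in $\mathsf C^\kappa$. So if one class has $n$ elements, the other has at most $n$, and we conclude by symmetry.

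For (c), only $\mathrm{cl}(\bar a\bar c)\subseteq\mathrm{cl}(\bar a)$ needs proof. Let $v\in\mathrm{cl}(\bar a\bar c)$. If $\bar av'\equiv\bar av$, then $\bar a\bar c'v'\equiv\bar a\bar cv$ for some $\bar c'$. There are finitely many choices for $\bar c'$, and by (b) each leaves finitely many choices for $v'$. For $\mathrm{dcl}$, both choices are unique.

For (d), apply (a) along the edges of the tree, moving away from $t_0$. ∎

We refer to (d) as *transfer*. By (b), $\equiv$ preserves membership in closures. We use this and (c) freely.

**Lemma 3.3.** *Let $|\bar a|+3\le\kappa$, let $Z$ be a nonempty union of infinite classes over $\bar a$, and let $F$ be finite. Then $\mathrm{cl}(\bar az)\cap Z\cap F=\emptyset$ for some $z\in Z$.*

*Proof.* We may assume $F\subseteq Z$. Suppose that $\mathrm{cl}(\bar az)$ meets $F$ for every $z\in Z$. Choose $y\in F$ with $\mathrm{cl}(\bar ay)$ minimal under inclusion.

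If $z\in Z\cap\mathrm{cl}(\bar ay)$, take $y_1\in F\cap\mathrm{cl}(\bar az)$. Then $\mathrm{cl}(\bar ay_1)\subseteq\mathrm{cl}(\bar az)\subseteq\mathrm{cl}(\bar ay)$. By minimality these sets are equal, so $y\in\mathrm{cl}(\bar az)$.

Now let $y'$ be any member of the class of $y$, and take $y_1\in F\cap\mathrm{cl}(\bar ay')$. Choose $z$ with $\bar ayz\equiv\bar ay'y_1$. Then $z\in Z\cap\mathrm{cl}(\bar ay)$, so $y\in\mathrm{cl}(\bar az)$, and therefore $y'\in\mathrm{cl}(\bar ay_1)$. Thus the class of $y$ lies in the countable set $\bigcup_{y_1\in F}\mathrm{cl}(\bar ay_1)$. This contradicts Lemma 3.2(b). ∎

### 3.2 Links

Let $T$ be a pattern with $m\le s$ leaves, and let $\bar h$ be an $m$-tuple. A *$T$-link* for $\bar h$ is a homomorphism from $T$ to $M$ that sends the $i$-th leaf to $h_i$. Its *interior* is the image of the inner vertices. The link is *free* if its interior is disjoint from $\mathrm{cl}(\bar h)$.

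**Lemma 3.4.** *If $\bar h$ has a free $T$-link, then for every countable $F$ it has a $T$-link whose interior is disjoint from $F$.*

*Proof.* By saturation we may assume that $F$ is finite. We use induction on the number of inner vertices of $T$.

Let $Z$ be the union of the interiors of all free $T$-links for $\bar h$. By transfer, $Z$ is a union of classes over $\bar h$, and all of them are infinite. Choose $z$ by Lemma 3.3, and a free $T$-link $\varphi$ with $z$ in its interior.

Delete from $T$ the vertices that $\varphi$ maps into $\mathrm{cl}(\bar hz)$. These include all leaves and at least one inner vertex. Each remaining component $P$ forms, together with its neighbours, a pattern with at most $m$ leaves and fewer inner vertices than $T$. The images of its leaves lie in $\mathrm{cl}(\bar hz)$, so $\varphi$ restricts to a free link of this pattern. By induction, we can redefine $\varphi$ on $P$ so that it avoids $F$.

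Do this for every $P$. The deleted inner vertices are mapped into $\mathrm{cl}(\bar hz)\cap Z$, which is also disjoint from $F$. ∎

**Definition 3.5.** A tuple of between $2$ and $s$ distinct vertices is *linked* if it has a free link. A set is *linked* if all its pairs and triples of distinct vertices are linked.

A tuple $\bar h$ of between $2$ and $s$ distinct vertices is linked if and only if some connected set, disjoint from $\mathrm{cl}(\bar h)$, contains a neighbour of each $h_i$.

By transfer, equivalent tuples have free links of the same patterns. For each $\equiv$-class of linked tuples, fix one such pattern with the fewest inner vertices. We call it the *shape* of the tuples in the class, whether they lie in $M$ or in $N$.

**Corollary 3.6.** *Let $\bar h$ be linked and let $F$ be countable. Then $M$ has a subgraph isomorphic to the shape of $\bar h$, with leaves $\bar h$ and no inner vertex in $F$.*

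*Proof.* Take a link of that shape whose interior is disjoint from $F\cup\mathrm{cl}(\bar h)$. If it were not injective, its interior would yield a free link of a smaller pattern. ∎

Links thus let us build many subgraphs of $M$. We next describe subgraphs that cannot occur.

An *$n$-cube* is a graph consisting of $2n$ vertices $q_i^x$, for $1\le i\le n$ and $x\in\mathbb F_2$, and the following trees. For each $i<j<l$ there is a pattern with three leaves, and for each $x,y,z\in\mathbb F_2$ there is a copy of this pattern with leaves $q_i^x,q_j^y,q_l^z$. The inner vertices of all these copies are distinct from each other and from the $q_i^x$.

**Lemma 3.7.** *There is an $n\geq 3$, computable from $k$, such that $\mathcal G$ contains no $n$-cube. Consequently $\mathcal G$ contains no balanced subdivision of $K_{n'}$, where $n'=2n+8\binom n3$.*

*Proof.* Choose a connected cubic graph $\Gamma$ in which deleting any $3k$ edges leaves a *large* component, meaning one with more than half of the vertices. Any sufficiently large cubic expander will do. Number its edges $1,\dots,n$.

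Given $c\colon V(\Gamma)\to\mathbb F_2$, let $\mathfrak A_c$ be the edgeless graph on the vertices $q_i^x$, with a unary relation $\{q_i^0,q_i^1\}$ for each $i$. For each vertex $v$ of $\Gamma$, with incident edges $i<j<l$, add the relation
$$R_v=\{(q_i^x,q_j^y,q_l^z) : x+y+z=c(v)\}.$$
Let $c$ take the value $1$ at exactly one vertex. An isomorphism from $\mathfrak A_0$ to $\mathfrak A_c$ would give $\alpha\in\mathbb F_2^n$ with $\sum_{i\ni v}\alpha_i=c(v)$ for all $v$. Summing over $v$ shows that this is impossible.

Nevertheless Player II wins the $3k$-pebble game. She maintains an $\alpha$ such that the pebbles are matched by $q_i^x\mapsto q_i^{x+\alpha_i}$. She also ensures that $\alpha$ satisfies all the equations but one, whose vertex lies in the large component left by the pebbled edges.

To define her bijection on $\{q_i^0,q_i^1\}$, she changes $\alpha$ along a path of unpebbled edges, moving the exceptional vertex into the large component that remains when $i$ is deleted as well. She uses the resulting value of $\alpha_i$, and adopts this $\alpha$ if Player I plays in that pair. A vertex whose three edges are pebbled is never exceptional, so she does not lose.

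If $\mathcal G$ contained an $n$-cube, then $G(\mathfrak A_0)$ and $G(\mathfrak A_c)$, formed with its patterns, would be $\mathcal G$-graphs. This contradicts Lemma 2.2, applied with arity bound $3$. Finally, a balanced subdivision of $K_{n'}$ contains an $n$-cube. ∎

**Corollary 3.8.** *For each $r$ there is a finite bound on the size of a set in which every two vertices have a free link with at most $2r$ edges.*

*Proof.* The shapes of the pairs are paths of length at most $2r$. In a large enough set, Ramsey's theorem gives $n'$ vertices for which all these lengths are equal. Corollary 3.6 then gives a balanced subdivision of $K_{n'}$ in $M$. ∎

### 3.3 Naming linked sets

A *name* of a finite set $U$ is a tuple $\bar u$ of at most $b$ distinct vertices of $U$ such that $U\subseteq\mathrm{dcl}(\bar u)$.

We use the following form of Sauer's lemma [10, 16]. Let $S\subseteq X_1\times\dots\times X_\ell$, where each $|X_i|\le d$, and suppose that
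$$|S|>\sum_{j<n}\binom\ell j\binom d2^{j}. \tag{1}$$
Then the projection of $S$ onto some $n$ coordinates contains a product of $n$ two-element sets.

**Lemma 3.9.** *For a suitable $b$, computable from $k$, every finite linked set has a name.*

*Proof.* Take $n$ and $n'$ from Lemma 3.7. Put $L=\binom{n'}2$ and $d=n'+L^2+1$. Choose $\ell$ so that $2^\ell$ exceeds the right-hand side of (1). Choose $b$ so that every colouring of the $(L+1)$-subsets of a $(b+1)$-set with $L+1$ colours has a homogeneous set of size $L+\ell$.

It suffices to prove that, in any linked set $\{q_1,\dots,q_{b+1}\}$, some vertex belongs to the $\mathrm{dcl}$ of the others. Indeed, we can then name a finite linked set by adding its vertices to a list one at a time, and discarding a redundant vertex whenever the list reaches length $b+1$. Lemma 3.2(c) shows that nothing is lost.

Suppose, then, that no $q_i$ belongs to the $\mathrm{dcl}$ of the others. There are two cases.

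*Case 1: some $L+1$ of the vertices each have a class of size at least $d$ over the other $L$.*

Call them $p_0,\dots,p_L$. In any tuple equivalent to $(p_0,\dots,p_L)$, we can replace any one entry in at least $d$ ways while preserving equivalence. We will use fewer than $d$ vertices in all, so each replacement can be a new vertex.

Choose distinct $u_1,\dots,u_{n'}$ with $(u_i,p_1,\dots,p_L)\equiv(p_0,\dots,p_L)$. Number the pairs $i<j$ by $e=1,\dots,L$. For the pair with number $e$, put $w_e=p_e$ and proceed as follows.

- In $(u_i,p_1,\dots,p_L)$, replace $p_1,\dots,p_{e-1}$ in turn by new vertices $w_1,\dots,w_{e-1}$.
- In $(u_j,p_1,\dots,p_L)$, replace $p_{e+1},\dots,p_L$ in turn by new vertices $w_{e+1},\dots,w_L$.

The consecutive pairs in the sequence $u_i,w_1,\dots,w_L,u_j$ are equivalent, in order, to
$$(p_0,p_1),\ (p_1,p_2),\ \dots,\ (p_{L-1},p_L),\ (p_L,p_0).$$
Sequences belonging to different pairs meet only at their ends. By Corollary 3.6, we can join all consecutive pairs by internally disjoint paths of their shapes, through new vertices. Every sequence then becomes a path of the same total length. This is a balanced subdivision of $K_{n'}$, contradicting Lemma 3.7.

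*Case 2: among any $L+1$ of the vertices, one has a class of size less than $d$ over the other $L$.*

Colour each $(L+1)$-set of indices by the position $e\in\{0,\dots,L\}$ of the first such vertex. Take a homogeneous set of size $L+\ell$, with colour $e$. Let $J$ consist of its first $e$ and last $L-e$ indices, and let $I$ consist of the other $\ell$. For each $i\in I$, the class of $q_i$ over $\bar q_J$ has size less than $d$.

Let $S$ be the set of tuples $\bar r$ with $\bar q_J\bar r\equiv\bar q_J\bar q_I$. Each coordinate takes fewer than $d$ values on $S$. By our supposition and Lemma 3.2(b), each member of $S$ can be changed in any single coordinate to give another member. This implies $|S|\ge2^\ell$, by induction on $\ell$: the first coordinate takes at least two values, and each slice has the same property.

Hence a projection of $S$ contains a product of $n$ two-element sets. These sets are disjoint, since the entries of each tuple in $S$ are distinct. For any three of them, the eight triples in their product are equivalent and linked, so they have the same shape. Corollary 3.6 now gives an $n$-cube in $M$, again a contradiction. ∎

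### 3.4 Moving linked sets

Let $\bar u$ name $U$, and let $\bar u\equiv\bar u'$. For each $v\in U$ there is a unique $v'$ with $\bar uv\equiv\bar u'v'$. We call it the *copy* of $v$, and write $U[\bar u']$ for the set of copies.

By Lemma 3.2(a) and uniqueness, $\bar c\bar u\equiv\bar c'\bar u'$ implies $\bar c\bar u\bar h\equiv\bar c'\bar u'\bar h'$ whenever $\bar h$ lies in $U$, $\bar h'$ is its copy, and the length is at most $\kappa$. In particular, if $U$ is linked, then $U[\bar u']$ is linked and is named by $\bar u'$.

**Lemma 3.10.** *Let $|\bar a|\le2b$, and let $U$ be a finite linked set, disjoint from $\mathrm{cl}(\bar a)$, with name $\bar u$. For every countable $F$ there is $\bar u'$ with $\bar a\bar u'\equiv\bar a\bar u$ and $U[\bar u']\cap F=\emptyset$.*

*Proof.* Each vertex of $U$ is defined by a formula over $\bar u$, so by saturation we may assume that $F$ is finite. We repeatedly replace $U$ by a copy over $\bar a$, while enlarging a subset $U_0\subseteq U$ with two properties:

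- $U_0\cap F=\emptyset$;
- $U\cap\mathrm{cl}(\bar a\bar e)=U_0$, where $\bar e$ is a name of $U_0$.

Initially $U_0$ is empty. Suppose that $U_0\ne U$, and let $Z$ be the union of the classes over $\bar a\bar e$ of the vertices of $U\setminus U_0$. Lemma 3.3 gives $z\in Z$ with $\mathrm{cl}(\bar a\bar ez)\cap Z\cap F=\emptyset$.

Choose $\bar u'$ with $\bar a\bar e\bar u'\equiv\bar a\bar e\bar u$ and $z\in U[\bar u']$. This copy contains $U_0$, and its other vertices lie in $Z$. Call it $U$ from now on, and put $U_1=U\cap\mathrm{cl}(\bar a\bar ez)$.

The set $U_1$ properly contains $U_0$ and is disjoint from $F$. For a name $\bar e_1$ of $U_1$ we have $U_1\subseteq\mathrm{cl}(\bar a\bar e_1)\subseteq\mathrm{cl}(\bar a\bar ez)$. So $U_1$ has both properties. After at most $|U|$ steps, $U_0=U$. ∎

We now strengthen "disjoint from $F$" to "far from $F$". We shall only need the result for a single vertex, but the induction requires linked sets.

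**Lemma 3.11.** *Let $|\bar a|\le b$ and $D=\mathrm{cl}(\bar a)$. Let $U$ be a finite linked set, disjoint from $D$, with name $\bar u$. For every finite $F$ and every $r$, there is $\bar u'$ with $\bar a\bar u'\equiv\bar a\bar u$ such that no walk of length at most $r$ avoiding $D$ joins $U[\bar u']$ to $F$.*

*Proof.* We use induction on $r$, for all $U$ at once. The case $r=0$ is Lemma 3.10. Let $r\ge1$ and $U\neq\emptyset$.

Call $\bar w$ *admissible* if $|\bar w|\le b+1$ and $U\cap\mathrm{cl}(\bar a\bar w)=\emptyset$. The empty tuple is admissible. For admissible $\bar w$, consider the walks of length at most $i$ that start in $U$ and meet $\mathrm{cl}(\bar a\bar w)$ exactly in their last vertex. Let $W_i(\bar w)$ be the set of these last vertices.

By Corollary 3.6, $U$ lies in a single component of $M-\mathrm{cl}(\bar a\bar w)$. The set $W_r(\bar w)$ lies in the boundary of this component, and so it is linked. Any two of its vertices that are reached from the same vertex of $U$ have a free link with at most $2r$ edges. By Corollary 3.8, $|W_r(\bar w)|$ is therefore bounded independently of $\bar w$.

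Choose an admissible $\bar w$ for which $(|W_1(\bar w)|,\dots,|W_r(\bar w)|)$ is lexicographically greatest, and put $W=W_r(\bar w)$. We may assume that $\bar w$ is a name of $W$. Indeed, replacing $\bar w$ by a name can only shrink $\mathrm{cl}(\bar a\bar w)$, and the new closure still contains $W$. So none of the sets $W_1,\dots,W_r$ changes.

*Claim. If $v$ is joined to $U$ by a walk of length at most $r$ avoiding $\mathrm{cl}(\bar a\bar w)$, then $U$ meets $\mathrm{cl}(\bar a\bar wv)$.*

Otherwise $\bar wv$ is admissible. Let $i$ be the least length of a walk from $U$ to $\mathrm{cl}(\bar a\bar wv)$ that avoids $\mathrm{cl}(\bar a\bar w)$. Then $1\le i\le r$. By the choice of $i$, we have $W_j(\bar wv)=W_j(\bar w)$ for $j<i$, and $W_i(\bar wv)\supsetneq W_i(\bar w)$. This contradicts the choice of $\bar w$, and proves the claim.

Apply the induction hypothesis to the linked set $W\setminus D$, using a name of that set. By Lemma 3.2(a), we obtain $\bar w'$ and $\bar u'$ with
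$$\bar a\bar w'\bar u'\equiv\bar a\bar w\bar u \tag{2}$$
such that no walk of length at most $r-1$ avoiding $D$ joins $W[\bar w']\setminus D$ to $F$. Next apply Lemma 3.10 over $\bar a\bar w'$. It allows us to change $\bar u'$, preserving (2), so that
$$U[\bar u']\cap\mathrm{cl}(\bar a\bar w'y)=\emptyset\qquad\text{for all }y\in F. \tag{3}$$

Suppose that a walk $\pi$ of length at most $r$, avoiding $D$, leads from $U[\bar u']$ to some $y\in F$. Transfer it along (2) to a walk that starts in $U$.

If $\pi$ avoids $\mathrm{cl}(\bar a\bar w')$, the claim applies to the transferred walk. It follows that $U[\bar u']$ meets $\mathrm{cl}(\bar a\bar w'y)$, contrary to (3).

Otherwise, the first vertex of $\pi$ in $\mathrm{cl}(\bar a\bar w')$ corresponds to a vertex of $W$, and so belongs to $W[\bar w']\setminus D$. It is not the starting vertex of $\pi$. The rest of $\pi$ thus has length at most $r-1$, contrary to the choice of $\bar w'$. ∎

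### 3.5 Composing isomorphisms

We regard sets of vertices as induced coloured subgraphs. A bijection $f$ from a subset of $M$ to a subset of $N$ *respects links* if $\bar h\equiv f(\bar h)$ whenever one of these two tuples is linked.

**Lemma 3.12.** *Let $\bar a$ in $M$ and $\bar a'$ in $N$ be equivalent and have length at most $s$. There is an isomorphism $f\colon\mathrm{cl}(\bar a)\to\mathrm{cl}(\bar a')$ that respects links and satisfies $\bar av\equiv\bar a'f(v)$ for all $v$.*

*Proof.* By Lemma 3.2, the finite classes over $\bar a$ correspond bijectively to those over $\bar a'$. Let $X$ be a union of finitely many of the former, and let $X'$ be the union of the corresponding classes in $N$.

Expand $X$ to a structure $\mathfrak A$ by adding a unary relation for each class, and a relation for each equivalence class over $\bar a$ of linked tuples in $X$. Expand $X'$ correspondingly to $\mathfrak B$.

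Player II wins the $sk$-pebble game on $\mathfrak A$ and $\mathfrak B$ by maintaining $\bar a\bar y\equiv\bar a'\bar y'$ for the pebbled tuples. Lemma 3.2(a,b) supplies her bijections, since $|\bar a|+sk\le\kappa$.

Form $G(\mathfrak A)$ and $G(\mathfrak B)$, using the shapes of the linked tuples as patterns. By repeated use of Corollary 3.6, their underlying graphs embed as subgraphs in $M$ and $N$. They are therefore $\mathcal G$-graphs, and Lemma 2.2 gives $\mathfrak A\cong\mathfrak B$.

Now exhaust $\mathrm{cl}(\bar a)$ by an increasing sequence of such sets $X$. There are finitely many isomorphisms at each stage, and each restricts to one at the previous stage. König's lemma gives $f$. ∎

Call an isomorphism $g\colon B\to B'$ between countable sets $B\subseteq M$ and $B'\subseteq N$ *good* if it satisfies the following condition, and $g^{-1}$ satisfies the symmetric one.

> For every component $C$ of $M-B$ and every tuple $\bar h$ of at most $s$ distinct vertices of $\partial C$, we have $\mathrm{cl}(\bar h)\cap C=\emptyset$ and $\bar h\equiv g(\bar h)$.

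**Lemma 3.13.** *If $g\colon B\to B'$ is good and $x\in M$, then $g$ extends to a good map whose domain contains $x$.*

*Proof.* Assume $x\notin B$. Let $C$ be its component in $M-B$, and put $H=\partial C$. Since $g$ is good, $H$ is linked.

Let $H_r$ be the set of vertices of $H$ reached from $x$ by a walk of length at most $r$ whose other vertices lie in $C$. These sets increase, their union is $H$, and each is finite by Corollary 3.8. A walk from $x$ of length at most $r$ that avoids $H_r$ stays in $C$.

Let $\bar e_r$ name $H_r$, and put $\bar e_r'=g(\bar e_r)$. For $h\in H_r$ we have $\bar e_rh\equiv\bar e_r'g(h)$, because $s=b+1$. So on $H_r$ the map $g$ is the copying map.

*Step 1: choosing the image of $x$.* We find $x'\in N$ such that, for all $r$:

(i) $\bar e_rx\equiv\bar e_r'x'$;

(ii) no walk from $x'$ of length at most $r$ that avoids $g(H_r)$ ends in $B'$.

These amount to countably many first-order conditions. By saturation, it suffices to satisfy them for $r\le r_0$, with a finite set $F\subseteq B'$ in place of $B'$.

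We have $x\notin\mathrm{cl}(\bar e_{r_0})$. So Lemmas 3.2(a) and 3.11 give $x'$ that satisfies (i) for $r_0$ and is not joined to $F$ by any walk of length at most $r_0$ avoiding $\mathrm{cl}(\bar e'_{r_0})$. Condition (i) follows for all $r\le r_0$ by copying.

For (ii), take a walk from $x'$ of length at most $r$ that avoids $g(H_r)$, and transfer it to a walk from $x$. The latter avoids $H_r$, so it stays in $C$ and avoids $\mathrm{cl}(\bar e_{r_0})$. The original walk thus avoids $\mathrm{cl}(\bar e'_{r_0})$, and cannot end in $F$.

This gives $x'$. By (ii) for $r=0$, it lies outside $B'$. Let $C'$ be its component in $N-g(H)$. By (ii), $C'$ is disjoint from $B'$. Hence $C'$ is a component of $N-B'$, and $\partial C'\subseteq g(H)$. Also by (ii), a walk from $x'$ of length at most $r$ that avoids $g(H_r)$ stays in $C'$.

*Step 2: matching the closures.* Put $\bar a_r=\bar e_rx$ and $\bar a_r'=\bar e_r'x'$. Consider the increasing unions
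$$A=\bigcup_r\mathrm{cl}(\bar a_r),\qquad A'=\bigcup_r\mathrm{cl}(\bar a_r').$$
Take $f_r\colon\mathrm{cl}(\bar a_r)\to\mathrm{cl}(\bar a'_r)$ from Lemma 3.12.

For $v\in\mathrm{cl}(\bar a_j)$ and $r\ge j$, copying gives $\bar a_jv\equiv\bar a_j'f_r(v)$. So $f_r(v)$ ranges over a finite set as $r$ varies. The same holds for the inverse maps. Since $A$ and $A'$ are countable, there is a subsequence along which all these values are eventually constant.

The limit is an isomorphism $f\colon A\to A'$ that respects links and satisfies $\bar a_rv\equiv\bar a_r'f(v)$ for all $r$ and all $v\in A$. In particular, $f(x)=x'$, and $f$ agrees with $g$ on $H$.

A vertex $v$ lies in $C$ if and only if, for some $r$, it is joined to $x$ by a walk of length at most $r$ avoiding $H_r$. The set $C'$ has the same description in terms of $x'$ and $g(H_r)$. Transfer over $\bar a_rv$ therefore shows that $f$ maps $A\cap C$ onto $A'\cap C'$.

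*Step 3: gluing.* Let $g_1$ be the union of $g$ and the restriction of $f$ to $A\cap C$. Edges from $C$ to $B$ end in $H$, and edges from $C'$ to $B'$ end in $g(H)$. Since $f$ and $g$ agree on $H$, the map $g_1$ is an isomorphism.

It remains to check that $g_1$ is good. The components of $M-B$ other than $C$ keep their boundaries. Each new component $C_1$ is a component of $C-A$, and $\partial C_1\subseteq H\cup(A\cap C)\subseteq A$.

Let $\bar h$ be a tuple of at most $s$ distinct vertices of $\partial C_1$. It lies in some $\mathrm{cl}(\bar a_r)$, so $\mathrm{cl}(\bar h)\subseteq A$ is disjoint from $C_1$. Hence $\bar h$ is linked or has length at most one. In either case $\bar h\equiv f(\bar h)=g_1(\bar h)$. The same argument applies in $N$. ∎

*Proof of Theorem 3.1.* Since $M$ and $N$ agree on $\mathsf C^\kappa$ sentences, Lemma 3.12 applies to the empty tuples. The resulting map is good, by the last paragraph of the preceding proof with $A=\mathrm{cl}(\emptyset)$. By Lemma 3.13 and its symmetric version, the good maps form a back-and-forth system. Thus $M$ and $N$ are elementarily equivalent. ∎

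## 4. Minor-Closed Classes

We use the following results. In each case, $\mathsf C^k$ distinguishes any two non-isomorphic finite *uncoloured* graphs in the class.

- For $K_t$-minor-free graphs, some $k$ depending only on $t$ suffices [7].
- For planar graphs, $k=4$ suffices [14].
- For graphs of Euler genus at most $g$, $k=4g+4$ suffices [8].

**Theorem 4.1.** *A minor-closed class has the $\kappa$-variable property for some $\kappa$ if and only if it is not the class of all graphs. Planar graphs have the $15$-variable property. Graphs of Euler genus at most $g$ have the $(12g+15)$-variable property.*

*Proof.* The class of all graphs has unbounded dimension by Lemma 3.7. Any other minor-closed class excludes some $K_t$ with $t\ge4$, and the property passes to subclasses. So it suffices to treat the three classes listed above. Each is closed under subdividing edges and attaching leaves, which lets us remove colours as follows.

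Number the atomic types of vertices and of directed edges by distinct integers greater than one. In a finite coloured graph $G$, replace each edge $uv$ by a path $u,[uv],[vu],v$. Attach to each old vertex $u$, and to each new vertex $[uv]$, as many leaves as the number of the type of $u$ or of $(u,v)$, respectively. The resulting uncoloured graph $G^*$ is in the class and determines $G$ up to isomorphism.

Each vertex of $G^*$ is coded by a label and at most two vertices of $G$. As in Lemma 2.2, it follows that $\mathsf C^{2k}$ identifies the class. Theorem 3.1 now gives the first assertion.

For the explicit bounds, observe that each vertex of $G(\mathfrak A)^*$ is still coded by a label and at most $s$ elements of $\mathfrak A$. So Lemma 2.2 holds for these classes with the uncoloured value of $k$. Section 3 uses identification only through that lemma, and it uses the size of $b$ only to prove Lemma 3.9.

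In bounded genus there is no linked triple. By Corollary 3.6, such a triple would give a subdivision of $K_{3,m}$ for every $m$, and these graphs have unbounded genus. Thus every linked set has at most two vertices, and Lemma 3.9 holds with $b=2$. This gives $\kappa=3(k+1)$, which is $15$ for $k=4$ and $12g+15$ for $k=4g+4$. ∎

A recent preprint [6] shows that $k=3$ suffices for planar graphs. With that result, the same proof gives twelve variables.

**Corollary 4.2.** *Let $\mathcal G$ be a decidable monotone class with the $\kappa$-variable property. From a first-order formula with $p$ free variables, one can compute a $\mathsf C^{\kappa+p}$ formula equivalent to it over all $\mathcal G$-graphs.*

*Proof.* The theory of $\mathcal G$-graphs is computably axiomatized. For a sentence, we can therefore search for a $\mathsf C^\kappa$ sentence together with a proof of equivalence.

For a formula $\varphi(z_1,\dots,z_p)$, take new unary relations $P_1,\dots,P_p$ and translate the sentence $\exists\bar z\,(\bigwedge_iP_i(z_i)\wedge\varphi)$, using variables other than the $z_i$. Then replace each atom $P_i(y)$ by $y=z_i$. ∎

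The truth of a $\mathsf C^\kappa$ sentence is determined by a number of rounds of the $(\kappa-1)$-dimensional Weisfeiler–Leman algorithm that depends only on its quantifier depth [3]. This gives item 3 of the introduction.

Sparsity alone is not enough for any of these conclusions. Graphs of maximum degree three have unbounded dimension [3], and so they do not have the finite-variable property.

## 5. Conclusion

We have characterized the monotone classes of graphs on which first-order logic collapses to a counting logic with finitely many variables. They are the classes of bounded Weisfeiler–Leman dimension, and they include all proper minor-closed classes.

The question of Immerman and Kozen remains open for arbitrary theories. The example of disjoint unions of cliques suggests that dense classes will need a further condition. Our proof gives no useful bound on the size of the rewritten sentences. Finally, two variables are not enough for planar graphs, since $\mathsf C^2$ cannot distinguish a hexagon from two triangles. We do not know whether three are.

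## References

[1] T. Antonopoulos, P. Hunter, S. Raza, J. Worrell. Three variables suffice for real-time logic. *FoSSaCS*, 2015.

[2] N. Brukhim, D. Carmon, I. Dinur, S. Moran, A. Yehudayoff. A characterization of multiclass learnability. *FOCS*, 2022.

[3] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.

[4] A. Daniely, S. Shalev-Shwartz. Optimal learners for multiclass problems. *COLT*, 2014.

[5] M. Fortin. FO = FO³ for linear orders with monotone binary relations. *ICALP*, 2019.

[6] A. García, P. Montealegre, M. Ríos-Wilson, J. Valenzuela. The Weisfeiler–Leman dimension of planar graphs is two. arXiv:2612.02788, 2026.

[7] M. Grohe. *Descriptive Complexity, Canonisation, and Definable Graph Structure Theory*. Cambridge University Press, 2017.

[8] M. Grohe, S. Kiefer. A linear upper bound on the Weisfeiler–Leman dimension of graphs of bounded genus. *ICALP*, 2019.

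[9] M. Grohe, S. Kiefer. Logarithmic Weisfeiler–Leman identifies all planar graphs. *ICALP*, 2021.

[10] D. Haussler, P. M. Long. A generalization of Sauer's lemma. *J. Combin. Theory Ser. A* 71, 1995.

[11] L. Hella. Logical hierarchies in PTIME. *Inform. and Comput.* 129, 1996.

[12] N. Immerman, D. Kozen. Definability with bounded number of bound variables. *Inform. and Comput.* 83, 1989.

[13] A. Ivanov. The structure of superflat graphs. *Fund. Math.* 143, 1993.

[14] S. Kiefer, I. Ponomarenko, P. Schweitzer. The Weisfeiler–Leman dimension of planar graphs is at most 3. *J. ACM* 66, 2019.

[15] M. Marx. Conditional XPath. *ACM Trans. Database Syst.* 30, 2005.

[16] B. K. Natarajan. On learning sets and functions. *Machine Learning* 4, 1989.

[17] P. M. Neumann. The structure of finitary permutation groups. *Arch. Math.* 27, 1976.

[18] B. Rossman. On the constant-depth complexity of $k$-clique. *STOC*, 2008.
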